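\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
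\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\title{Quasi-optimal low-rank posterior approximation in nonlinear Bayesian inverse problems on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear Gaussian inverse problem, the leading eigenvectors of the prior-preconditioned Hessian yield optimal low-rank approximations of the posterior. For nonlinear problems, the standard likelihood-informed subspaces minimise an upper bound on the error, and they can miss the best achievable error by an arbitrarily large factor. We prove a quasi-optimality theorem for every posterior that has finite Fisher information relative to a Gaussian prior on a separable Hilbert space. For each $k$, a fixed point equation defines a trace-class operator whose $k$ leading eigenvectors have Kullback--Leibler error at most $(k+1)/(k+1-r)$ times that of the best $r$-dimensional subspace, for all $r\leq k$. The eigenvalues bound the achieved error from above and the optimal error from below. The factor is sharp for this construction. Up to $1+\varepsilon$ and a prescribed tolerance, it is attained by solving $O(k/\varepsilon^2)$ eigenvalue problems, times a logarithmic factor, with Monte Carlo sample sizes that do not depend on the dimension. We obtain analogous results for the Hellinger distance, the Amari divergences, mean-square ridge approximation, data-averaged losses and a class of non-Gaussian priors. For the data-averaged loss in a linear Gaussian problem, the construction returns the optimal approximation of Spantini et al.\ and of Carere and Lie.
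\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the problem of inferring a parameter $X$ in a separable Hilbert space $\cH$ from data
\begin{equation}
\label{eq:model}
Y=G(X)+\zeta,\qquad X\sim\mu_\pr=\cN(0,\cC_\pr),\qquad \zeta\sim\cN(0,\cC_\obs),
\end{equation}
with $X$ and $\zeta$ independent. The posterior $\mu_\pos$ often differs appreciably from the prior in only a few directions. One can then perform inference on a low-dimensional `likelihood-informed' subspace and retain the prior on its complement \cite{Flath2011,Cui2014,Cui2016}. The accuracy of this procedure is limited by the choice of the subspace.

For linear $G$ the best choice is known. Spantini et al.\ \cite{Spantini2015} proved that it is given by the leading eigenvectors of the prior-preconditioned Hessian $\cC_\pr^{1/2}G^*\cC_\obs^{-1}G\cC_\pr^{1/2}$. Carere and Lie \cite{CarereLieI,CarereLieII} established this on Hilbert spaces, for a large family of losses. In this theory one eigenvalue problem provides a subspace, its error, and a proof that no other subspace does better.

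For nonlinear $G$, Zahm et al.\ \cite{Zahm2022} proposed the leading eigenvectors of the `diagnostic' operator $\int\nabla\log f\otimes\nabla\log f\dd\mu_\pos$, where $f=\mathrm{d}\mu_\pos/\mathrm{d}\mu_\pr$. Its trailing eigenvalues bound the Kullback--Leibler (KL) error from above. This method and its refinements \cite{CuiTong2022,Li2024,Li2025} minimise a majorant of the error, since the error itself is regarded as intractable \cite[Section 1]{Li2025}. When the majorant is large, one cannot tell in general whether the posterior lacks low-dimensional structure or the method has failed to find it. The contrast between exact optimality in the linear theory and error bounds in the nonlinear theory is pointed out in \cite[Section 1.3]{CarereLieI}.

In this work we show that all three conclusions of the linear theory hold for general likelihoods, up to a factor that depends only on the dimensions of the subspaces being compared.

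\subsection{Challenges in the nonlinear setting}

The first difficulty is that the error of a subspace has no closed form. Exact minimisation is NP-hard already for mean-square approximation of a cubic polynomial by a function of one linear feature, see Remark~\ref{rem:np}. The natural aim is therefore quasi-optimality.

Second, gradients measure the effect of infinitesimal perturbations, whereas discarding a direction perturbs it at the scale of the prior. A steep likelihood on a region of small probability can dominate the diagnostic operator and contribute almost nothing to the error. This occurs even for log-concave posteriors, see Proposition~\ref{prop:examples}. Smoothing the likelihood suppresses such effects, but it also hides dependence that becomes visible only after other directions have been resolved. We shall let the smoothing depend on the subspace that is being sought.

Third, quasi-optimality requires a lower bound on the error of every competing subspace. The lower bounds of \cite{Li2025} use only the first two moments of the posterior. They vanish when these agree with the moments of the prior, however large the error is.

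\subsection{Contributions}

To every operator $0\leq R\leq I$ we associate a smoothed diagnostic operator $H(R)$. It is formed by averaging $\nabla\log f$ over Gaussian perturbations whose covariance, relative to the prior, is at most $R$. Up to a factor $\frac12$, the operator of \cite{Zahm2022} is $H(0)$. Our main result is that a self-consistent choice of $R$ gives a quasi-optimal subspace.

\begin{theorem*}[Informal version of Theorem~\ref{thm:main}]
Let the posterior have finite Fisher information relative to the Gaussian prior. Let $\cL(V)$ be the smallest KL error of an approximation which updates the prior only on the subspace $V$, and let $\cL_r^\opt$ be the infimum of $\cL$ over subspaces of dimension at most $r$. If $\cL_k^\opt>0$, then there is an operator $M=\sum_i\lambda_iw_i\otimes w_i$, with $\lambda_1\geq\lambda_2\geq\dots\geq0$, such that
\[
M=H\Big(I-\sum_{i=1}^k\Big(1-\frac{\lambda_{k+1}}{\lambda_i}\Big)w_i\otimes w_i\Big).
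\]
For every such $M$ and every $r\leq k$, the subspace $V=\Span(w_1,\dots,w_k)$ satisfies
\[
\sum_{i>k}\lambda_i\ \leq\ \cL_k^\opt\ \leq\ \cL(V)\ \leq\ k\lambda_{k+1}+\sum_{i>k}\lambda_i\ \leq\ \frac{k+1}{k+1-r}\,\cL_r^\opt .
\]
\end{theorem*}

Thus $2r-1$ directions achieve at most twice the error of the best $r$ directions, and $r+\lceil r/\varepsilon\rceil-1$ directions achieve at most $1+\varepsilon$ times that error. The posterior may be multimodal and arbitrarily far from Gaussian. The factor does not depend on $\dim\cH$, on the noise level, or on the size of the Fisher information.

Our second contribution is an algorithm with the same guarantee, up to a factor $1+\varepsilon$ and an absolute tolerance (Theorem~\ref{thm:algorithm}). It stores a rank-$k$ update of the prior precision, requires no spectral gap, and tolerates Monte Carlo errors.

Both results follow from three properties of the map $R\mapsto H(R)$. Our third contribution is to verify these properties in further settings: mean-square ridge approximation, data-averaged losses, and smooth non-Gaussian priors on $\R^d$ that satisfy the subspace logarithmic Sobolev inequality of \cite{Zahm2022}. In the last case the factor is multiplied by a constant that depends only on the prior. The Hellinger distance and the Amari divergences are covered by Corollary~\ref{cor:amari}.

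\subsection{Related literature}

The approximation class that we use, its KL-optimal element for a given subspace, and the operator $H(0)$ are from \cite{Zahm2022}. Bounds for other divergences appear in \cite{CuiTong2022,Li2024}, and data-averaged bounds in \cite{CuiZahm2021}. The closest work to ours is \cite{Li2025}. It uses dimensional logarithmic Sobolev inequalities to obtain upper and lower bounds, which are exact for Gaussian posteriors. More recent work treats approximation on function spaces \cite{Baptista2026}, tempered posteriors \cite{Bouillon2026} and a posteriori error estimation \cite{Chen2026}. We know of no earlier construction that is within a constant factor of the best subspace for general posteriors.

The counterpart of $H(0)$ in mean-square approximation defines the active subspace \cite{Constantine2014}. This subspace is a near-stationary point of the error \cite{Constantine2017}, but it can also maximise the error \cite[Section 5.1]{Zahm2020}. Smoothed gradients are used in \cite{De2021,Diakonikolas2023,Yuan2023} and in the mollified active subspaces of Verdi\`ere, Prieur and Zahm. The guarantees in \cite{De2021,Diakonikolas2023} compare with the best low-dimensional function of a given regularity. They are additive, and the dimension of the subspace depends on regularity constants and on the additive accuracy. The idea of adapting an anisotropic smoothing kernel to the current gradient outer product goes back at least to \cite{Hristache2001}, and also underlies \cite{Radhakrishnan2024}.

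Several of our tools are known. Writing an entropy as an integral of Fisher information is classical \cite{Follmer1985,Chafai2004,Verdu2010,Lehec2013}, and matrix-valued integrals of this kind are studied in \cite{Shenfeld2023}. Functions on the positive semidefinite cone with order-reversing gradient occur in online optimisation \cite{Eghbali2018}. Our lower bound uses the shorted operator \cite{Anderson1975}. The truncation step of our algorithm is a multiplicative version of the shrinkage in Frequent Directions \cite{Ghashami2016}. The factor $(k+1)/(k+1-r)$ is familiar from that method and from column subset selection \cite{Guruswami2012}, both of which concern matrices. What is new here is the lower bound for arbitrary anisotropic smoothing, the self-consistent equation that makes it match the upper bound, and the analysis of the iteration.

\subsection{Outline}

Section~\ref{sec:formulation} formulates the approximation problem. Section~\ref{sec:diagnostic} introduces the smoothed diagnostic operators and the lower bound. Section~\ref{sec:main} contains the main theorem, the algorithm, and comparisons with earlier constructions. Appendix~\ref{app:aux} collects auxiliary results, and Appendix~\ref{app:proofs} contains the proofs.

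\subsection{Notation}

The Hilbert space $\cH$ is real and separable, of finite or infinite dimension. We write $L_1(\cH)_\R$ for the self-adjoint trace-class operators, $\norm{\cdot}_1$ for the trace norm and $\norm{\cdot}$ for the operator norm. The operator $a\otimes b$ maps $h$ to $\ip{b}{h}a$. Inequalities between self-adjoint operators refer to their quadratic forms, and
\[
\sR\coloneqq\{R=R^*:\ 0\leq R\leq I\}.
\]
Expressions such as $T_+$ and $\max(I,T)$ are defined by functional calculus, and $\det$ is the Fredholm determinant. For compact $M\geq0$, the eigenvalues $\lambda_i(M)$ are listed in nonincreasing order with multiplicity, and padded with zeros. A \emph{leading $k$-eigenspace} of $M$ is the span of orthonormal eigenvectors for $\lambda_1(M),\dots,\lambda_k(M)$. The letters $V,W$ denote finite-dimensional subspaces, $P_V$ is the orthogonal projector onto $V$, and $P_V^\perp\coloneqq I-P_V$. Throughout, $k\geq1$ and $r\geq0$ are integers.

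\section{Low-rank posterior approximations}
\label{sec:formulation}

Let $\mu_\pr=\cN(0,\cC_\pr)$ be nondegenerate, and let $(e_j)_j$ be an orthonormal eigenbasis of $\cC_\pr$ with eigenvalues $c_j>0$. Each $h\in\cH$ defines a linear feature
\[
\hat h(x)\coloneqq\sum_jc_j^{-1/2}\ip{h}{e_j}\ip{x}{e_j},
\]
where the series converges in $L^2(\mu_\pr)$. All continuous linear functionals are of this form. Let $\cF_V$ be the $\sigma$-algebra generated by $\{\hat h:h\in V\}$. We approximate the posterior within the class
\[
\sM(V)\coloneqq\{\nu\ll\mu_\pr:\ \nu\text{ is a probability measure and }\mathrm{d}\nu/\mathrm{d}\mu_\pr\text{ is }\cF_V\text{-measurable}\}.
\]

A function is \emph{cylindrical} if it has the form $u=\varphi(\hat e_1,\dots,\hat e_m)$ with $\varphi\in C_b^\infty(\R^m)$. Its prior-preconditioned gradient is $\nabla u\coloneqq\sum_j\partial_j\varphi(\hat e_1,\dots,\hat e_m)e_j=\cC_\pr^{1/2}Du$. The Gaussian Sobolev space $W^{1,2}$ is the closure of the cylindrical functions under the norm $(\int u^2+\norm{\nabla u}^2\dd\mu_\pr)^{1/2}$, see \cite[Section 1.2]{Nualart2006}.

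\begin{assumption}
\label{ass:fisher}
The posterior is $\mu_\pos=f\mu_\pr$ with $\sqrt f\in W^{1,2}$.
\end{assumption}

We write $g\coloneqq2\nabla\sqrt f/\sqrt f$ on $\{f>0\}$ and $g\coloneqq0$ elsewhere. Thus $g=\nabla\log f$, and the relative Fisher information $\int\norm{g}^2\dd\mu_\pos$ is finite. By the chain rule, Assumption~\ref{ass:fisher} holds in \eqref{eq:model} whenever the data are finite-dimensional, $\cC_\obs>0$, and the components of $G$ belong to $W^{1,2}$. We do not otherwise require the form \eqref{eq:model}.

Let $\Phi(t)\coloneqq t\log t$. The \emph{KL loss} of $V$ is
\begin{equation}
\label{eq:KLloss}
\cL_\KL(V)\coloneqq\min_{\nu\in\sM(V)}D_\KL(\mu_\pos\Vert\nu)=\int\Phi(f)\dd\mu_\pr-\int\Phi(\E[f\mid\cF_V])\dd\mu_\pr ,
\end{equation}
where the conditional expectation is taken under $\mu_\pr$. By the chain rule for relative entropy, the minimum is attained at $\nu=\E[f\mid\cF_V]\mu_\pr$, as in \cite{Zahm2022}. For $u\in W^{1,2}$ we also consider the \emph{quadratic loss}
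\begin{equation}
\label{eq:quadloss}
\cL_u(V)\coloneqq\int(u-\E[u\mid\cF_V])^2\dd\mu_\pr .
\end{equation}
This is the error of the best ridge approximation of $u$ on $V$. For $u=\sqrt f$ it governs the Hellinger distance. For any loss $\cL$, we put $\cL_r^\opt\coloneqq\inf\{\cL(W):\dim W\leq r\}$.

\begin{problem}
\label{prob:main}
Given $k$, construct from averaged products of gradients a subspace $V$ with $\dim V\leq k$ and $\cL(V)\leq c(k,r)\cL_r^\opt$ for all $r\leq k$, where $c(k,r)$ depends only on $k$ and $r$.
\end{problem}

\begin{remark}[Exact optimality]
\label{rem:np}
Let $\mu_\pr=\cN(0,I)$ on $\R^d$, and let $u$ be the cubic Hermite polynomial with symmetric coefficient tensor $T$. For a unit vector $v$ one has $\cL_u(\Span v)=6(\norm{T}_F^2-\ip{T}{v^{\otimes3}}^2)$. Computing $(\cL_u)_1^\opt$ thus amounts to computing the spectral norm of a symmetric 3-tensor, which is NP-hard \cite{HillarLim2013}.
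\end{remark}

\section{Smoothed diagnostic operators}
\label{sec:diagnostic}

The results of this section are proved in Appendix~\ref{app:proofs3}.

\subsection{A relaxation of the loss}

For $R\in\sR$, we split a draw $X$ from the prior into independent parts,
\begin{equation}
\label{eq:split}
X=Z_R+\xi_R,\qquad Z_R\sim\cN(0,\cC_\pr^{1/2}(I-R)\cC_\pr^{1/2}),\qquad\xi_R\sim\cN(0,\cC_\pr^{1/2}R\,\cC_\pr^{1/2}).
\end{equation}
We regard $Z_R$ as the retained part of the parameter and $\xi_R$ as the discarded part. The choice $R=P_V^\perp$ retains exactly the features in $V$, while a general $R$ can retain a direction partially. Let $\E_\pos[\,\cdot\,]\coloneqq\E[f(X)\,\cdot\,]$ denote expectation under the reweighted law, for which $X\sim\mu_\pos$.

For the KL loss, define
\begin{equation}
\label{eq:KLdefs}
\begin{gathered}
\cE(R)\coloneqq\E\,\Phi(f(X))-\E\,\Phi(\E[f(X)\mid Z_R]),\\
v_R\coloneqq\E_\pos[g(X)\mid Z_R],\qquad J(R)\coloneqq\tfrac12\E_\pos[v_R\otimes v_R].
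\end{gathered}
\end{equation}
For the quadratic loss, define instead
\[
\cE(R)\coloneqq\E(u(X)-\E[u(X)\mid Z_R])^2,\qquad v_R\coloneqq\E[\nabla u(X)\mid Z_R],\qquad J(R)\coloneqq\E[v_R\otimes v_R].
\]
In both cases, the \emph{smoothed diagnostic operator} is
\begin{equation}
\label{eq:H}
H(R)\coloneqq\int_0^1J(sR)\dd s .
\end{equation}

\begin{proposition}
\label{prop:structure}
For each of the losses \eqref{eq:KLloss} and \eqref{eq:quadloss}, the following hold.
\begin{enumerate}
\item If $R'\leq R$ in $\sR$, then $\cE(R')\leq\cE(R)$ and $0\leq H(R)\leq H(R')$.
\item The map $H:(\sR,\norm{\cdot})\to(L_1(\cH)_\R,\norm{\cdot}_1)$ is continuous.
\item $\cE(P_V^\perp)=\cL(V)$ for every $V$, and $\cE(R)=\tr(RH(R))$ for every $R\in\sR$.
\end{enumerate}
\end{proposition}

In particular, $\cL(V)\leq\tr(P_V^\perp H(0))$, which is the error bound of \cite{Zahm2022,Zahm2020}. We now isolate the properties of $H$ that our arguments use.

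\begin{definition}
\label{def:family}
Let $\cL\geq0$ be a function on the finite-dimensional subspaces of $\cH$, and let $\kappa\geq1$. A map $H:\sR\to L_1(\cH)_\R$ is a \emph{$\kappa$-diagnostic family} for $\cL$ if
\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item $H$ is continuous as in Proposition~\ref{prop:structure}(ii), and $0\leq H(R)\leq H(R')$ whenever $R'\leq R$;
\item $\tr(RH(R))\leq\cL(V)$ whenever $R\leq P_V^\perp$;
\item $\cL(V)\leq\kappa\tr(RH(R))$ whenever $R\geq P_V^\perp$.
\end{enumerate}
For such a family we write $A(R)\coloneqq R^{1/2}H(R)R^{1/2}$.
\end{definition}

By Proposition~\ref{prop:structure}, the map \eqref{eq:H} is a $1$-diagnostic family for $\cL_\KL$ and for $\cL_u$ respectively.

\begin{remark}[Sums and data averages]
\label{rem:average}
Properties (D1)--(D3) are preserved under sums. By dominated convergence, they are also preserved under averages over measurable families for which $\tr H(0)$ is integrable. Summing over components covers ridge approximation of a vector-valued forward model. Averaging over the law of $Y$ shows that $\E_Y[H^Y(\cdot)]$ is a $1$-diagnostic family for $\E_Y[\cL_\KL^Y(\cdot)]$, where the superscript indicates the dependence on the data. The resulting subspaces can be computed before the data are observed.
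\end{remark}

\subsection{A lower bound on the optimal loss}

Every choice of $R$ yields a lower bound on the loss of all subspaces.

\begin{lemma}
\label{lem:lower}
Let $H$ be a $\kappa$-diagnostic family for $\cL$ and let $R\in\sR$. For every $W$,
\begin{equation}
\label{eq:lower}
\tr\big(P_{W'}^\perp A(R)\big)\leq\cL(W),\qquad\text{where }W'\coloneqq R^{1/2}W .
\end{equation}
Consequently, $\sum_{i>r}\lambda_i(A(R))\leq\cL_r^\opt$ for every $r$.
\end{lemma}

Suppose that $\kappa=1$ and that $V=\ran(I-R)$ has dimension at most $k$. By (D3), the sum of all eigenvalues of $A(R)$ bounds $\cL(V)$ from above. By Lemma~\ref{lem:lower}, the same sum without its first $r$ terms bounds $\cL_r^\opt$ from below. The two bounds are comparable if the first $k+1$ eigenvalues of $A(R)$ are equal. In Section~\ref{sec:main} we choose $R$ so that this is the case.

\subsection{Non-Gaussian priors}
\label{sec:nongaussian}

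In this subsection only, let $\cH=\R^d$ and let $\mu_\pr=e^{-U}\mathrm{d}x$ be a probability measure. Here $\nabla$ is the Euclidean gradient, $\cF_V$ is generated by $x\mapsto P_Vx$, and $W^{1,2}$ is the closure of $C_b^\infty(\R^d)$. A probability measure $\nu$ satisfies the logarithmic Sobolev inequality $\mathrm{LSI}(C)$ if, for all smooth $w$,
\[
\int\Phi(w^2)\dd\nu-\Phi\Big(\int w^2\dd\nu\Big)\leq2C\int\norm{\nabla w}^2\dd\nu .
\]

\begin{proposition}
\label{prop:nongaussian}
Let $U\in C^2(\R^d)$ with $\norm{\nabla^2U}\leq L$. Suppose that $\mu_\pr$ and its conditional distributions on affine subspaces satisfy $\mathrm{LSI}(C)$, and let Assumption~\ref{ass:fisher} hold. Define $J$ by \eqref{eq:KLdefs} with $Z_R\coloneqq X+(R/2L)^{1/2}\xi$, where $\xi\sim\cN(0,I)$ is independent of $X\sim\mu_\pr$. Then
\[
H(R)\coloneqq\frac{2}{9L}\int_0^1J(sR)\dd s
\]
is a $\kappa$-diagnostic family for $\cL_\KL$, with $\kappa=9(1+2LC)$.
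\end{proposition}

The hypothesis on the conditional distributions is the subspace logarithmic Sobolev inequality of \cite{Zahm2022}. It holds with $C=1/a$ if $\nabla^2U\geq aI$ for some $a>0$. It also holds for bounded perturbations of such potentials.

\section{Quasi-optimal approximations of the posterior}
\label{sec:main}

We now solve Problem~\ref{prob:main}. The two theorems are stated for a general diagnostic family, and the reader may keep in mind the KL loss with a Gaussian prior, for which $\kappa=1$. The proofs are in Appendix~\ref{app:proofs4}.

\subsection{A self-consistent eigenvalue problem}

For $0\leq M\in L_1(\cH)_\R$ with $\lambda_{k+1}(M)>0$, let
\[
R_k(M)\coloneqq\max\big(I,M/\lambda_{k+1}(M)\big)^{-1}\in\sR .
\]
Then $I-R_k(M)$ has rank at most $k$. The covariance of $\xi_{R_k(M)}$ in \eqref{eq:split} is therefore a nonpositive update of $\cC_\pr$ of rank at most $k$, as in the linear theory. We consider the equation
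\begin{equation}
\label{eq:selfconsistent}
M=H(R_k(M)),\qquad\lambda_{k+1}(M)>0 .
\end{equation}

\begin{theorem}
\label{thm:main}
Let $H$ be a $\kappa$-diagnostic family for $\cL$.
\begin{enumerate}
\item If $\rank H(0)\leq k$, then $\cL(\ran H(0))=0$. Otherwise, \eqref{eq:selfconsistent} has a solution.
\item Let $M$ be any solution of \eqref{eq:selfconsistent}, let $\lambda_i\coloneqq\lambda_i(M)$, and let $V$ be any leading $k$-eigenspace of $M$. Then, for all $0\leq r\leq k$,
\begin{equation}
\label{eq:twosided}
\cL(V)\leq\kappa\Big(k\lambda_{k+1}+\sum_{i>k}\lambda_i\Big),\qquad\cL_r^\opt\geq(k-r)\lambda_{k+1}+\sum_{i>k}\lambda_i ,
\end{equation}
and hence
\begin{equation}
\label{eq:quasiopt}
\cL(V)\leq\kappa\,\frac{k+1}{k+1-r}\,\cL_r^\opt .
\end{equation}
\end{enumerate}
\end{theorem}

Since every solution satisfies \eqref{eq:quasiopt}, uniqueness is not needed. For $r=k$ and $\kappa=1$, the factor is $k+1$. In this case \eqref{eq:twosided} also gives the a posteriori factor $1+k\lambda_{k+1}/\sum_{i>k}\lambda_i$, which can be much smaller.

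\begin{remark}[Rates and nested subspaces]
Denote the subspace of Theorem~\ref{thm:main} by $V_k$. Then $\cL(V_{2r-1})\leq2\kappa\cL_r^\opt$, so these subspaces achieve every algebraic rate of convergence that the optimal subspaces achieve. They need not be nested. However, the nested spaces $V_1+V_3+\dots+V_{2^j-1}$ have dimension less than $4r$, where $r=2^{j-1}$. The losses of Section~\ref{sec:formulation} are nonincreasing in the subspace, so these spaces also have loss at most $2\kappa\cL_r^\opt$.
\end{remark}

For $\alpha\in(0,1)$ and measures $\nu_1,\nu_2$ with densities $f_1,f_2$ with respect to $\mu_\pr$, the Amari divergence and the Hellinger distance are given by
\[
D_\alpha(\nu_1\Vert\nu_2)\coloneqq\frac{1-\int f_1^\alpha f_2^{1-\alpha}\dd\mu_\pr}{\alpha(1-\alpha)},\qquad D_{\mathrm H}(\nu_1,\nu_2)^2\coloneqq\int\big(\sqrt{f_1}-\sqrt{f_2}\big)^2\dd\mu_\pr=\tfrac12D_{1/2}(\nu_1\Vert\nu_2).
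\]
A single approximation is quasi-optimal for all of them.

\begin{corollary}
\label{cor:amari}
Let the prior be Gaussian and let Assumption~\ref{ass:fisher} hold. Let $V$ be given by Theorem~\ref{thm:main} for the loss $\cL_{\sqrt f}$, and let $\nu_V\in\sM(V)$ have density proportional to $\E[\sqrt f\mid\cF_V]^2$. Then, for all $\alpha\in(0,1)$ and $r\leq k$,
\[
D_\alpha(\mu_\pos\Vert\nu_V)\leq2\,\frac{\max\{\alpha,1-\alpha\}}{\min\{\alpha,1-\alpha\}}\,\frac{k+1}{k+1-r}\ \inf_{\dim W\leq r}\ \inf_{\nu\in\sM(W)}D_\alpha(\mu_\pos\Vert\nu).
\]
\end{corollary}

\subsection{Computation of a quasi-optimal subspace}

The existence proof in Theorem~\ref{thm:main} is not constructive. The following algorithm attains essentially the same bound in finitely many steps. It updates the relative precision $T=R^{-1}$.

\begin{algo}
\label{alg}
Given $k$, $\varepsilon\in(0,1]$, a tolerance $\eta>0$ and a number of steps $N\geq1$, put $\theta\coloneqq\varepsilon/11$ and $T_0\coloneqq I$. For $n=0,\dots,N-1$:
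\begin{enumerate}[label=\arabic*.]
\item Obtain an estimate $\widehat H_n\in L_1(\cH)_\R$ of $H(T_n^{-1})$, and put $\widehat\cE_n\coloneqq\tr(T_n^{-1}\widehat H_n)$. If $\widehat\cE_n\leq\eta$, leave the loop.
\item Put $\widehat T_n\coloneqq T_n+\theta\widehat H_n/\widehat\cE_n$.
\item Put $\sigma_n\coloneqq1+\lambda_{k+1}((\widehat T_n-I)_+)$ and $T_{n+1}\coloneqq\max(I,\widehat T_n/\sigma_n)$.
\end{enumerate}
Return $V\coloneqq\ran(T_{n_*}-I)$, where $n_*$ minimises the computed values $\widehat\cE_n$.
\end{algo}

Step 3 requires only $k+1$ leading eigenpairs, and it ensures that $\rank(T_n-I)\leq k$ for all $n$. If $M$ solves \eqref{eq:selfconsistent}, then $R_k(M)^{-1}$ is a fixed point of steps 2 and 3 with exact evaluation of $H$.

\begin{theorem}
\label{thm:algorithm}
Let $H$ be a $\kappa$-diagnostic family for $\cL$, and let $\delta\coloneqq\theta\eta/(k+1)^2$. Suppose that the estimates in Algorithm~\ref{alg} satisfy
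\begin{equation}
\label{eq:accuracy}
\norm{\widehat H_n-H(T_n^{-1})}\leq\delta,\qquad\big|\widehat\cE_n-\tr A(T_n^{-1})\big|\leq\delta ,
\end{equation}
and that
\begin{equation}
\label{eq:N}
N\theta^2\geq k\log\big(1+N+N\norm{H(0)}/\eta\big).
\end{equation}
Then the returned subspace has dimension at most $k$, and
\[
\cL(V)\leq\kappa(\widehat\cE_{n_*}+\delta)\leq\kappa(1+\varepsilon)\max\Big\{\eta,\ \min_{0\leq r\leq k}\frac{k+1}{k+1-r}\,\cL_r^\opt\Big\}.
\]
\end{theorem}

Condition \eqref{eq:N} holds for some $N=O\big(k\varepsilon^{-2}\log(k\varepsilon^{-1}(2+\norm{H(0)}/\eta))\big)$. The size of the gradients thus enters the number of steps only through a logarithm.

The operator \eqref{eq:H} has an unbiased estimator that uses two gradient evaluations. Draw $s$ uniformly from $[0,1]$. Then draw $Z_{sR}$, and draw $X$ and $X'$ independently from the conditional law of $X$ given $Z_{sR}$. For the KL loss, these draws are made under the reweighted law and we put
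\[
\widehat h\coloneqq\tfrac14\big(g(X)\otimes g(X')+g(X')\otimes g(X)\big),\qquad m_4\coloneqq\int\norm{g}^4\dd\mu_\pos .
\]
For the quadratic loss, they are made under the law \eqref{eq:split} and we put
\[
\widehat h\coloneqq\tfrac12\big(\nabla u(X)\otimes\nabla u(X')+\nabla u(X')\otimes\nabla u(X)\big),\qquad m_4\coloneqq\int\norm{\nabla u}^4\dd\mu_\pr .
\]

\begin{corollary}
\label{cor:mc}
Let the prior be Gaussian, $m_4<\infty$ and $p\in(0,1)$. Let each $\widehat H_n$ be the average of $m\geq2Nm_4/(p\delta^2)$ fresh independent copies of $\widehat h$, with $R=T_n^{-1}$. Then, with probability at least $1-p$, \eqref{eq:accuracy} holds in all steps.
\end{corollary}

\begin{remark}[Sampling requirements]
For the quadratic loss only Gaussian samples are needed. The number of gradient evaluations is then polynomial in $k$, $1/\varepsilon$, $1/p$ and $m_4/\eta^2$, and does not depend on $\dim\cH$. For the KL loss one draws $X\sim\mu_\pos$, as is already needed to estimate $H(0)$. One then draws $Z_{sR}$ from its Gaussian conditional law given $X$. Finally, one draws $X'$ from the posterior with the same likelihood and the narrower prior $\cN(Z_{sR},s\,\cC_\pr^{1/2}R\,\cC_\pr^{1/2})$. No normalising constant is evaluated. Corollary~\ref{cor:mc} bounds the number of these draws. It does not bound the cost of producing them, which depends on the likelihood.
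\end{remark}

\subsection{Comparison with the linear Gaussian setting and with earlier methods}

In the linear Gaussian case the construction gives the optimal subspace, and the lower bound in \eqref{eq:twosided} is an equality for $r=k$.

\begin{proposition}
\label{prop:linear}
In \eqref{eq:model}, let $G:\cH\to\R^n$ be bounded and linear, and let $\cC_\obs>0$. Suppose that $B\coloneqq\cC_\pr^{1/2}G^*\cC_\obs^{-1}G\cC_\pr^{1/2}$ has rank greater than $k$, and put $b_i\coloneqq\lambda_i(B)$. Let $\cL$ be the data-averaged KL loss of Remark~\ref{rem:average}. Then \eqref{eq:selfconsistent} has a unique solution $M$, and $M$ and $B$ have the same leading $k$-eigenspaces. Each such space $V$ satisfies
\[
\cL(V)=\cL_k^\opt=\sum_{i>k}\lambda_i(M)=\frac12\sum_{i>k}\log(1+b_i).
\]
\end{proposition}

Let $w_1,\dots,w_k$ be the corresponding eigenvectors. Under the posterior, the features $\hat w_i$ are independent with variances $(1+b_i)^{-1}$. The minimiser in \eqref{eq:KLloss} is therefore Gaussian with covariance
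\[
\cC_\pr-\sum_{i=1}^k\frac{b_i}{1+b_i}\,(\cC_\pr^{1/2}w_i)\otimes(\cC_\pr^{1/2}w_i),
\]
which is the optimal covariance of \cite{Spantini2015,CarereLieI}.

Our last result shows that the constructions of \cite{Zahm2022,Li2025} do not solve Problem~\ref{prob:main} for any choice of $c(k,r)$, and that the factor in \eqref{eq:quasiopt} is sharp.

\begin{proposition}
\label{prop:examples}
Let $\mu_\pr=\cN(0,I)$ on $\R^{k+1}$ and $\cL=\cL_\KL$.
\begin{enumerate}
\item For every $K>0$ there is a log-concave likelihood with the following property. The leading $k$-eigenspace $V$ of $H(0)$ is also the unique minimiser of the dimensional majorant of \cite{Li2025}, and $\cL(V)>K\cL_1^\opt$.
\item For $r\leq k$, the factor $(k+1)/(k+1-r)$ in \eqref{eq:quasiopt} cannot be replaced by a smaller number.
\end{enumerate}
\end{proposition}

For the likelihoods in (i), Theorem~\ref{thm:main} gives a $k$-dimensional subspace with loss at most $(1+1/k)\cL_1^\opt$.

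\section{Conclusion}

We have shown that the optimality of likelihood-informed subspaces extends from linear Gaussian problems to general likelihoods, at the cost of the factor $(k+1)/(k+1-r)$. The prior-preconditioned Hessian is replaced by a smoothed diagnostic operator whose smoothing is determined by its own spectrum. Its eigenvalues certify the accuracy of the resulting approximation, and they also certify when no accurate approximation of a given rank exists. For Gaussian priors, all statements hold on the Hilbert space itself, so their constants do not depend on a discretisation.

Some questions remain open. The factor is sharp for our construction, but we do not know whether another efficient method can improve it. The reverse KL divergence and the R\'enyi divergences, which the linear theory includes, are not covered here. Finally, the sample sizes of Corollary~\ref{cor:mc} have not been optimised, and we have not studied the algorithm numerically.

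\appendix

\section{Auxiliary results}
\label{app:aux}

\subsection{Trace-class operators and determinants}

\begin{lemma}
\label{lem:compact}
If $0\leq H_0\in L_1(\cH)_\R$, then $\mathscr K\coloneqq\{M:0\leq M\leq H_0\}$ is convex and compact in trace norm.
\end{lemma}

\begin{proof}
The set is convex, closed and bounded. For an orthogonal projector $P$ of finite rank and $M\in\mathscr K$, we have $M-PMP=(I-P)M+PM(I-P)$. The Cauchy--Schwarz inequality for Hilbert--Schmidt operators gives
\[
\norm{M-PMP}_1\leq2\norm{(I-P)M^{1/2}M^{1/2}}_1\leq2\big(\tr((I-P)H_0)\,\tr H_0\big)^{1/2}.
\]
The right side does not depend on $M$ and can be made arbitrarily small. Hence $\mathscr K$ is totally bounded.
\end{proof}

For $T=T^*$ positive and boundedly invertible, define $\Delta_W(T)\coloneqq-\log\det(P_WT^{-1}|_W)$, with $\Delta_{\{0\}}\coloneqq0$.

\begin{lemma}
\label{lem:det}
Let $\dim W=r$, and let $S,T$ be self-adjoint, positive and boundedly invertible.
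\begin{enumerate}
\item If $S\leq T$, then $\Delta_W(S)\leq\Delta_W(T)$. For $a>0$, $\Delta_W(aT)=\Delta_W(T)+r\log a$. In particular, $\Delta_W(T)\leq r\log\norm{T}$.
\item $\Delta_W(T^{1/2}ST^{1/2})=\Delta_W(T)+\Delta_{W'}(S)$, where $W'\coloneqq T^{-1/2}W$.
\item If $0\leq B\in L_1(\cH)_\R$, then $\log\det(I+B)-\tr(P_W^\perp B)\leq\Delta_W(I+B)\leq\log\det(I+B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because inversion reverses the order of positive operators.

For (ii), let $Q,Q':\R^r\to\cH$ be isometries onto $W$ and $W'$. Then $T^{-1/2}Q=Q'F$ for an invertible matrix $F$. We have $Q^*T^{-1}Q=F^*F$ and $Q^*T^{-1/2}S^{-1}T^{-1/2}Q=F^*(Q'^*S^{-1}Q')F$. Taking determinants gives the claim.

For (iii), Jacobi's identity for complementary minors states that
\[
\Delta_W(I+B)=\log\det(I+B)-\log\det(I+P_W^\perp BP_W^\perp).
\]
For $B$ of finite rank this is the matrix identity on $W+\ran B$, and it extends to all $B$ by continuity in trace norm. The last logarithm lies between $0$ and $\tr(P_W^\perp B)$.
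\end{proof}

\subsection{Approximation by regular densities}

The next lemma applies to the Gaussian prior, which satisfies $\mathrm{LSI}(1)$ \cite{Gross1975}, and to the prior of Proposition~\ref{prop:nongaussian}. We call a probability density $f$ \emph{regular} if $\sqrt f$ is cylindrical, respectively in $C_b^\infty(\R^d)$, and is bounded away from zero. For a random variable $Z$ defined jointly with $X\sim\mu_\pr$, let $J(f,Z)$ denote the operator in \eqref{eq:KLdefs} with $Z$ in place of $Z_R$.

\begin{lemma}
\label{lem:approx}
Under Assumption~\ref{ass:fisher}, there are regular densities $f_n$ such that
\begin{enumerate}
\item $\E\,\Phi(\E[f_n(X)\mid Z])\to\E\,\Phi(\E[f(X)\mid Z])<\infty$ for every $Z$;
\item $\norm{J(f_n,Z)-J(f,Z)}_1\to0$, uniformly in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\coloneqq\sqrt f$. We have $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$; see \cite[Proposition 1.3.16]{Nualart2006} for the Gaussian case. By dominated convergence, $(\phi^2+a^2)^{1/2}\to\phi$ in $W^{1,2}$ as $a\to0$. Approximating $\phi$ inside the square root and normalising, we obtain regular densities $f_n=\phi_n^2$ with $\phi_n\to\phi$ in $W^{1,2}$.

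(i) Since $\Phi(t^2)\geq-|t|$, the logarithmic Sobolev inequality gives, for $w\in W^{1,2}$,
\[
\int\Phi_+(w^2)\dd\mu_\pr\leq2C\int\norm{\nabla w}^2\dd\mu_\pr+\Phi\Big(\int w^2\dd\mu_\pr\Big)+\int|w|\dd\mu_\pr .
\]
In the bound $\Phi_+(f_n)\leq\Phi_+(4\phi^2)+\Phi_+(4(\phi_n-\phi)^2)$, the first term is therefore integrable and the second tends to zero in $L^1$. Thus $(\Phi_+(f_n))_n$ is uniformly integrable. By Jensen's inequality and $\Phi\geq-1$, so is $(\Phi(\E[f_n(X)\mid Z]))_n$. This sequence converges in probability to $\Phi(\E[f(X)\mid Z])$, because $f_n\to f$ in $L^1$.

(ii) We omit the argument $X$ and write $|w|_Z\coloneqq\E[\norm{w}^2\mid Z]^{1/2}$. Put $\bar\phi\coloneqq\phi/|\phi|_Z$, with $0/0\coloneqq0$, and $\psi\coloneqq\E[\bar\phi\nabla\phi\mid Z]$. Define $\bar\phi_n$ and $\psi_n$ in the same way. Bayes' formula gives $J(f,Z)=2\E[\psi\otimes\psi]$, and $\norm{\psi}_{L^2}\leq\norm{\nabla\phi}_{L^2}$. By the triangle inequality,
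\[
|\bar\phi_n-\bar\phi|_Z\leq2,\qquad|\phi|_Z\,|\bar\phi_n-\bar\phi|_Z\leq2|\phi_n-\phi|_Z .
\]
For $K>0$ let $\rho_K\coloneqq\norm{\nabla\phi}\mathbf 1_{\{\norm{\nabla\phi}>K\phi\}}$, so that $|\nabla\phi|_Z\leq K|\phi|_Z+|\rho_K|_Z$. The conditional Cauchy--Schwarz inequality gives $\norm{\psi_n-\psi}\leq|\nabla\phi_n-\nabla\phi|_Z+|\bar\phi_n-\bar\phi|_Z|\nabla\phi|_Z$. Therefore,
\[
\norm{\psi_n-\psi}_{L^2}\leq\norm{\nabla\phi_n-\nabla\phi}_{L^2}+2K\norm{\phi_n-\phi}_{L^2}+2\norm{\rho_K}_{L^2}.
\]
The right side does not depend on $Z$. It tends to zero if we let $n\to\infty$ and then $K\to\infty$, because $\nabla\phi=0$ on $\{\phi=0\}$. The claim now follows from the bound
\begin{equation}
\label{eq:outer}
\norm{\E[a\otimes a]-\E[b\otimes b]}_1\leq\norm{a-b}_{L^2}\big(\norm{a}_{L^2}+\norm{b}_{L^2}\big)
\end{equation}
for $\cH$-valued random variables $a$ and $b$.
\end{proof}

\section{Proofs of results}
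\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:diagnostic}}
\label{app:proofs3}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We first treat the KL loss.

\textbf{Step 1}: monotonicity. Let $R'\leq R$. Write $X=Z_R+\xi_{R-R'}+\xi_{R'}$ with independent summands, and put $Z_{R'}\coloneqq Z_R+\xi_{R-R'}$. Then $Z_R$ and $X$ are conditionally independent given $Z_{R'}$. This remains true after reweighting by $f(X)$. Hence
\[
\E[f(X)\mid Z_R]=\E\big[\E[f(X)\mid Z_{R'}]\bigm|Z_R\big],\qquad v_R=\E_\pos[v_{R'}\mid Z_R].
\]
Jensen's inequality gives $\cE(R')\leq\cE(R)$ and $0\leq J(R)\leq J(R')\leq J(0)$. The operator $J(0)$ is trace class by Assumption~\ref{ass:fisher}. Part (i) follows by applying these inequalities to $sR'\leq sR$.

\textbf{Step 2}: projectors. Let $(h_i)_i$ be an orthonormal basis of $V$ and put $Z\coloneqq\sum_i\hat h_i(X)\cC_\pr^{1/2}h_i$. We have $\E[\hat h(X)\ip{X}{a}]=\ip{\cC_\pr^{1/2}h}{a}$ for $h,a\in\cH$. Thus the jointly Gaussian variables $Z$ and $X-Z$ are uncorrelated, and $Z$ has covariance $\cC_\pr^{1/2}P_V\cC_\pr^{1/2}$. This realises \eqref{eq:split} for $R=P_V^\perp$. Since $\cC_\pr^{1/2}$ is injective, $Z$ generates the same $\sigma$-algebra as $(\hat h_i(X))_i$. Hence $\cE(P_V^\perp)=\cL(V)$.

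\textbf{Step 3}: regular densities. Let $f$ be regular and depend on $\hat e_1,\dots,\hat e_m$. We work in these coordinates. In them, $\xi_R$ has covariance $R_m\coloneqq(\ip{Re_i}{e_j})_{i,j\leq m}$ and $Z_R$ has covariance $I-R_m$. Let $\xi$ be standard normal in $\R^m$ and put $Q_Sf(z)\coloneqq\E f(z+S^{1/2}\xi)$. Then
\begin{equation}
\label{eq:Jregular}
J(R)=\frac12\,\E\Big[\frac{Q_{R_m}\nabla f\otimes Q_{R_m}\nabla f}{Q_{R_m}f}\big((I-R_m)^{1/2}\xi\big)\Big].
\end{equation}
This is continuous in $R$ by dominated convergence.

Let $(\beta_t)_t$ be a Brownian motion in $\R^m$ with covariance $R_m$, independent of $Z_R$. The pair $(Z_R+\beta_t,\beta_1-\beta_t)$ has the law of $(Z_{(1-t)R},\xi_{(1-t)R})$. The martingale $F_t\coloneqq Q_{(1-t)R_m}f(Z_R+\beta_t)$ is bounded above and away from zero. It satisfies $\mathrm{d}F_t=\ip{a_t}{\mathrm{d}\beta_t}$, where $a_t\coloneqq Q_{(1-t)R_m}\nabla f(Z_R+\beta_t)$ is bounded. By It\^o's formula and \eqref{eq:Jregular},
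\[
\cE(R)=\E\,\Phi(F_1)-\E\,\Phi(F_0)=\frac12\int_0^1\E\big[\Phi''(F_t)\ip{R_ma_t}{a_t}\big]\dd t=\int_0^1\tr\big(RJ((1-t)R)\big)\dd t=\tr(RH(R)).
\]

\textbf{Step 4}: general densities. By Lemma~\ref{lem:approx}(ii), $J$ is a uniform limit of continuous maps. Hence $J$ is continuous, the integral \eqref{eq:H} exists in trace norm, and $H$ is continuous by dominated convergence. Both sides of the identity in Step 3 pass to the limit by Lemma~\ref{lem:approx}.

For the quadratic loss, Steps 1--3 apply with $u$ in place of $f$, with $\Phi(t)=t^2$, and without reweighting. In \eqref{eq:Jregular}, the factor $1/(2Q_{R_m}f)$ is then replaced by $1$. In Step 4, take cylindrical $u_n\to u$ in $W^{1,2}$. The required convergence follows from \eqref{eq:outer}, since conditional expectation is a contraction in $L^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Consider the shorted operator $R'\coloneqq R^{1/2}P_{W'}^\perp R^{1/2}$. It satisfies $0\leq R'\leq R\leq I$ and vanishes on $W$. Hence $R'=P_W^\perp R'P_W^\perp\leq P_W^\perp$. By (D1) and then (D2),
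\[
\tr\big(P_{W'}^\perp A(R)\big)=\tr(R'H(R))\leq\tr(R'H(R'))\leq\cL(W).
\]
If $\dim W\leq r$, then $\dim W'\leq r$. By Ky Fan's maximum principle, the left side is then at least $\sum_{i>r}\lambda_i(A(R))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nongaussian}]
Define $\cE$ by \eqref{eq:KLdefs}. If $R'\leq R$, then $Z_R$ can be obtained from $Z_{R'}$ by adding independent noise. As in Step 1 above, $\cE$ is nondecreasing and $J$ is nonincreasing. If $R\leq P_V^\perp$, then $P_VZ_R=P_VX$, so $\cE(R)\leq\cL_\KL(V)$ by Jensen's inequality. It therefore suffices to prove that $J$ is continuous and that
\begin{equation}
\label{eq:ngclaims}
\tfrac19\cE(R)\leq\tr(RH(R))\leq\cE(R),\qquad\cL_\KL(V)\leq(1+2LC)\,\cE(P_V^\perp).
\end{equation}
By Lemma~\ref{lem:approx}, we may assume that $f$ is regular.

\textbf{Step 1}: an entropy identity. We have $U(x+h)\leq U(x)+\ip{\nabla U(x)}{h}+\frac L2\norm{h}^2$. Integrating $e^{-U(x+h)}$ over $h$ gives $e^{-U}e^{\norm{\nabla U}^2/2L}\leq(L/2\pi)^{d/2}$. Hence $e^{-U}\in C_b^2(\R^d)$.

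Let $S\coloneqq R/2L$, and use the notation $Q_S$ of the proof of Proposition~\ref{prop:structure}. The variable $v_R$ is the function $Q_S(e^{-U}\nabla f)/Q_S(e^{-U}f)$ evaluated at $X+S^{1/2}\xi$. It is uniformly bounded and continuous in $R$, so $J$ is continuous.

The densities of $Z_{sR}$ before and after reweighting are $q_s\coloneqq Q_{sS}(e^{-U})$ and $p_s\coloneqq Q_{sS}(fe^{-U})$. Both solve the equation $\partial_s=\frac12\tr(S\nabla^2)$. By the chain rule, $h_s\coloneqq p_s\log(p_s/q_s)$ satisfies
\[
\partial_sh_s=\tfrac12\tr(S\nabla^2h_s)-\tfrac12p_s\norm{S^{1/2}\nabla\log(p_s/q_s)}^2 .
\]
Let $\chi$ be a smooth, compactly supported, radially nonincreasing function that equals $1$ near the origin. Multiply the equation by $\chi(\cdot/j)$ and integrate over space and over $s\in[0,t]$. Since $|h_s|$ is at most a constant times $q_s$, the second-order term is $O(j^{-2})$ after integration by parts. The last term converges monotonically as $j\to\infty$. With $\tilde v_s\coloneqq\nabla\log(p_s/q_s)(Z_{sR})$, we obtain
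\begin{equation}
\label{eq:debruijn}
\cE(tR)=\frac12\int_0^t\E_\pos\norm{S^{1/2}\tilde v_s}^2\dd s,\qquad0\leq t\leq1 .
\end{equation}

\textbf{Step 2}: the first claim in \eqref{eq:ngclaims}. Differentiating $p_s$ and $q_s$ under the expectation gives
\[
v_{sR}-\tilde v_s=\E_\pos[\nabla U(X)\mid Z_{sR}]-\E[\nabla U(X)\mid Z_{sR}].
\]
Let $0<s\leq1$. Before reweighting, the conditional law of $X$ given $Z_{sR}=z$ is supported on $z+\ran S$. Its potential there has Hessian at least $2L/s-L\geq L/s$. Talagrand's inequality \cite{OttoVillani2000} states that $W_2(\nu',\nu)^2\leq(2/a)D_\KL(\nu'\Vert\nu)$ if the potential of $\nu$ has Hessian at least $a>0$. The average under $\E_\pos$ of the KL divergence between the two conditional laws is $\cE(sR)$. Since $\nabla U$ is $L$-Lipschitz and $\norm{S}\leq1/2L$, it follows that
\[
\E_\pos\norm{S^{1/2}(v_{sR}-\tilde v_s)}^2\leq\frac1{2L}\cdot L^2\cdot\frac{2s}{L}\,\cE(sR)\leq s\,\cE(R).
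\]
Half the integral of the right side over $s\in[0,1]$ is $\cE(R)/4$. By \eqref{eq:debruijn} and the triangle inequality in $L^2$,
\[
\tfrac14\cE(R)\leq\frac12\int_0^1\E_\pos\norm{S^{1/2}v_{sR}}^2\dd s\leq\tfrac94\cE(R).
\]
The middle term equals $\frac94\tr(RH(R))$, which proves the claim.

\textbf{Step 3}: the second claim in \eqref{eq:ngclaims}. We use the contraction argument of \cite{ChenChewi2022} on the fibres of $P_V$. Let $R=P_V^\perp$. The convolution of measures satisfying $\mathrm{LSI}(C_1)$ and $\mathrm{LSI}(C_2)$ satisfies $\mathrm{LSI}(C_1+C_2)$ \cite{Chafai2004}. Hence the conditional laws of $Z_{sR}$ given $P_VZ_{sR}=P_VX$ satisfy $\mathrm{LSI}(C+s/2L)$. Apply this to $(p_s/q_s)^{1/2}$ and integrate over $P_VX$. By \eqref{eq:debruijn}, for almost every $s$,
\[
\cL_\KL(V)-\cE(sR)\leq\frac{C+s/2L}{2}\,\E_\pos\norm{P_V^\perp\tilde v_s}^2=(2LC+s)\frac{\mathrm{d}}{\mathrm{d}s}\cE(sR).
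\]
The absolutely continuous function $s\mapsto(2LC+s)(\cL_\KL(V)-\cE(sR))$ is therefore nonincreasing. Comparing its values at $s=0$ and $s=1$ proves the claim.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}
\label{app:proofs4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $V\coloneqq\ran H(0)$ has dimension at most $k$, then (D3) and (D1) give $\cL(V)\leq\kappa\tr(P_V^\perp H(0))=0$.

Suppose now that $\rank H(0)>k$. By continuity, $\lambda_{k+1}(H(aI))>0$ for some $a\in(0,1]$. Lemma~\ref{lem:lower} with $R=aI$ then gives $\cL_k^\opt>0$. Since $H(0)$ is trace class, we can choose $\ell_0>0$ such that
\begin{equation}
\label{eq:ell0}
\kappa\sum_i\min\{\lambda_i(H(0)),\ell_0\}<\cL_k^\opt .
\end{equation}
On $\mathscr K\coloneqq\{M:0\leq M\leq H(0)\}$, define
\[
\ell(M)\coloneqq\max\{\ell_0,\lambda_{k+1}(M)\},\qquad R(M)\coloneqq\max(I,M/\ell(M))^{-1}.
\]
Eigenvalues are continuous in operator norm, and so is the continuous functional calculus on bounded sets of self-adjoint operators. By (D1), $M\mapsto H(R(M))$ is thus a continuous map from $\mathscr K$ to itself. By Lemma~\ref{lem:compact} and Schauder's theorem, it has a fixed point $M$.

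For this $M$ we have $A(R(M))=\min(M,\ell(M)I)$. The space $V\coloneqq\ran(I-R(M))$ has dimension at most $k$, and $R(M)\geq P_V^\perp$. By (D3) and $M\leq H(0)$,
\[
\cL_k^\opt\leq\kappa\sum_i\min\{\lambda_i(M),\ell(M)\}\leq\kappa\sum_i\min\{\lambda_i(H(0)),\ell(M)\}.
\]
By \eqref{eq:ell0}, $\ell(M)>\ell_0$. Hence $\ell(M)=\lambda_{k+1}(M)$, and $M$ solves \eqref{eq:selfconsistent}.

(ii) Let $R\coloneqq R_k(M)$. Since $H(R)=M$, we have $A(R)=\min(M,\lambda_{k+1}I)$. The first $k+1$ eigenvalues of $A(R)$ therefore equal $\lambda_{k+1}$, and the others equal $\lambda_i$ for $i>k+1$. Moreover, $R\geq P_V^\perp$. The two bounds in \eqref{eq:twosided} now follow from (D3) and Lemma~\ref{lem:lower} respectively.

The second bound implies $\lambda_{k+1}\leq\cL_r^\opt/(k+1-r)$. Using both bounds, we conclude that
\[
\cL(V)\leq\kappa\big(\cL_r^\opt+r\lambda_{k+1}\big)\leq\kappa\Big(1+\frac r{k+1-r}\Big)\cL_r^\opt .\qedhere
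\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amari}]
Write $\cL\coloneqq\cL_{\sqrt f}$. Conditional expectation is an orthogonal projection, so $D_{\mathrm H}(\mu_\pos,\nu)^2\geq\cL(W)$ for all $\nu\in\sM(W)$. The squared $L^2$ norm of $\E[\sqrt f\mid\cF_V]$ is $1-\cL(V)$, and hence
\[
D_{\mathrm H}(\mu_\pos,\nu_V)^2=2-2\sqrt{1-\cL(V)}\leq2\cL(V).
\]
We next recall a known refinement of Young's inequality. For $a,b>0$, the function $j(\alpha)\coloneqq\alpha a+(1-\alpha)b-a^\alpha b^{1-\alpha}$ is concave and vanishes at $0$ and $1$. Thus $j(\alpha)$ lies between $2\min\{\alpha,1-\alpha\}j(\frac12)$ and $2\max\{\alpha,1-\alpha\}j(\frac12)$, where $2j(\frac12)=(\sqrt a-\sqrt b)^2$. These bounds extend to $a,b\geq0$ by continuity. Integrating them gives
\[
\min\{\alpha,1-\alpha\}D_{\mathrm H}^2\leq\alpha(1-\alpha)D_\alpha\leq\max\{\alpha,1-\alpha\}D_{\mathrm H}^2 .
\]
The claim follows by combining these inequalities with \eqref{eq:quasiopt}.
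\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Write $R_n\coloneqq T_n^{-1}\in\sR$ and $\widehat\cE\coloneqq\widehat\cE_{n_*}$. We have $\dim V\leq k$ and $R_{n_*}\geq P_V^\perp$. By (D3), \eqref{eq:accuracy} and $\delta\leq\theta\eta$,
\begin{equation}
\label{eq:algupper}
\cL(V)\leq\kappa(\widehat\cE+\delta)\leq\kappa(1+\theta)\max\{\widehat\cE,\eta\}.
\end{equation}
This proves the theorem if $\widehat\cE\leq\eta$. Assume from now on that $\widehat\cE>\eta$, so that all $N$ steps are completed.

Fix $W$ of dimension $r\leq k$, and put $c\coloneqq(k+1-r)/(k+1)$. We follow the potential
\[
\Xi(T)\coloneqq\Delta_W(T)-\frac r{k+1}\log\det T ,
\]
which vanishes at $T_0=I$. Let $\tau_n\coloneqq\theta/\widehat\cE_n$ and $\rho\coloneqq\theta^2/(k+1)^2$. Then
\[
\tau_n\delta\leq\rho,\qquad\rho\leq\theta^2/4,\qquad r\rho\leq c\theta^2 .
\]

\textbf{Step 1}: the exact update. Let $B\coloneqq\tau_nA(R_n)$ and
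\[
\widetilde T_n\coloneqq T_n+\tau_nH(R_n)=T_n^{1/2}(I+B)T_n^{1/2}.
\]
Then $\log\det\widetilde T_n=\log\det T_n+\log\det(I+B)$. Put $W'\coloneqq R_n^{1/2}W$. By Lemma~\ref{lem:det}(ii) and (iii), and then \eqref{eq:lower},
\[
\Delta_W(\widetilde T_n)-\Delta_W(T_n)\geq\log\det(I+B)-\tr(P_{W'}^\perp B)\geq\log\det(I+B)-\tau_n\cL(W).
\]
By \eqref{eq:accuracy}, $\tr B\geq\theta-\rho$. Hence $\log\det(I+B)\geq\log(1+\theta-\rho)\geq\theta-\theta^2$. It follows that
\begin{equation}
\label{eq:step1}
\Xi(\widetilde T_n)-\Xi(T_n)\geq c(\theta-\theta^2)-\theta\cL(W)/\widehat\cE .
\end{equation}

\textbf{Step 2}: estimation error and truncation. We have $\norm{\widehat T_n-\widetilde T_n}\leq\rho$ and $\widetilde T_n\geq I$. Therefore $T_{n+1}\geq\widehat T_n/\sigma_n\geq(1-\rho)\widetilde T_n/\sigma_n$. By Lemma~\ref{lem:det}(i),
\[
\Delta_W(T_{n+1})\geq\Delta_W(\widetilde T_n)+r\log\frac{1-\rho}{\sigma_n}.
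\]
Let $\hat t_i\coloneqq1+\lambda_i((\widehat T_n-I)_+)$ and $\tilde t_i\coloneqq1+\lambda_i(\widetilde T_n-I)\geq1$. By the min-max principle, $\hat t_i\leq\tilde t_i+\rho\leq(1+\rho)\tilde t_i$. Since $\sigma_n=\hat t_{k+1}$,
\[
\log\det T_{n+1}=\sum_{i=1}^{k+1}\log\frac{\hat t_i}{\sigma_n}\leq\log\det\widetilde T_n+(k+1)\log\frac{1+\rho}{\sigma_n}.
\]
The terms involving $\sigma_n$ cancel in $\Xi$, and we obtain
\begin{equation}
\label{eq:step2}
\Xi(T_{n+1})-\Xi(\widetilde T_n)\geq-r\log\frac{1+\rho}{1-\rho}\geq-3r\rho\geq-3c\theta^2 .
\end{equation}

\textbf{Step 3}: an upper bound on the potential. By $\sigma_n\geq1$, (D1) and \eqref{eq:accuracy},
\[
\norm{T_{n+1}}\leq\norm{T_n}+\tau_n(\norm{H(0)}+\delta)\leq\norm{T_n}+\norm{H(0)}/\eta+1 .
\]
Thus \eqref{eq:N} gives $k\log\norm{T_N}\leq N\theta^2$. By Lemma~\ref{lem:det}(iii), $\log\det T_N\geq\Delta_W(T_N)$. Together with Lemma~\ref{lem:det}(i), this yields
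\[
\Xi(T_N)\leq c\,\Delta_W(T_N)\leq c\,r\log\norm{T_N}\leq cN\theta^2 .
\]

\textbf{Step 4}: conclusion. Sum \eqref{eq:step1} and \eqref{eq:step2} over $n<N$, use Step 3, and divide by $N\theta$. This gives $c(1-4\theta)-\cL(W)/\widehat\cE\leq c\theta$, that is,
\[
(1-5\theta)\widehat\cE\leq\frac{k+1}{k+1-r}\,\cL(W).
\]
The factor on the right increases with $r$, so the inequality holds for all $W$ with $\dim W\leq r$. Take the infimum over $W$ and insert the result in \eqref{eq:algupper}. Since $\theta\leq1/11$, we have $(1+\theta)/(1-5\theta)\leq1+11\theta=1+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mc}]
By conditional independence of $X$ and $X'$, we have $\E[\widehat h\mid s]=J(sR)$, and hence $\E\widehat h=H(R)$. By the Cauchy--Schwarz inequality, $\E\norm{\widehat h}_1^2\leq m_4$. The trace norm of $\widehat h$ dominates both its Hilbert--Schmidt norm and $|\tr(R\widehat h)|$. Condition on the previous steps and apply Chebyshev's inequality in the Hilbert--Schmidt norm and in $\R$. Each inequality in \eqref{eq:accuracy} then fails with probability at most $m_4/(m\delta^2)$. A union bound over at most $2N$ events completes the proof.
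\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $K\coloneqq\cC_\obs^{-1/2}G\cC_\pr^{1/2}$ and $\zeta_0\coloneqq\cC_\obs^{-1/2}\zeta$, so that $B=K^*K$. Averaging the reweighted laws over $Y$ gives the joint law of the model, under which $Z_R$, $\xi_R$ and $\zeta_0$ are independent. Under this law, $g^Y(X)=K^*\zeta_0$.

Conditioning on $(Y,Z_R)$ is the same as conditioning on $Z_R$ and on $\zeta_0+\cC_\obs^{-1/2}G\xi_R$. The latter variable has covariance $I+KRK^*$. Gaussian conditioning shows that the data average of $J(R)$ is $\frac12K^*(I+KRK^*)^{-1}K$. In particular $H(0)=B/2$, so \eqref{eq:selfconsistent} has a solution by Theorem~\ref{thm:main}. With $B_R\coloneqq R^{1/2}BR^{1/2}$, we obtain
\begin{equation}
\label{eq:Alinear}
A(R)=\frac12\int_0^1B_R(I+sB_R)^{-1}\dd s=\frac12\log(I+B_R).
\end{equation}

Let $M$ be a solution, $\lambda\coloneqq\lambda_{k+1}(M)$ and $R\coloneqq R_k(M)$. Then $A(R)=\min(M,\lambda I)$, and \eqref{eq:Alinear} gives
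\[
B=R^{-1/2}\big(e^{2A(R)}-I\big)R^{-1/2}=\chi_\lambda(M),\qquad\chi_\lambda(t)\coloneqq\max\{1,t/\lambda\}\big(e^{2\min\{t,\lambda\}}-1\big).
\]
The function $\chi_\lambda$ is strictly increasing and vanishes at $0$. Hence $M$ and $B$ have the same leading eigenspaces, and $\lambda_i(M)=\frac12\log(1+b_i)$ for $i>k$. This determines $\lambda$, and therefore $M=\chi_\lambda^{-1}(B)$.

Finally, \eqref{eq:Alinear} gives $\cL(V)=\tr A(P_V^\perp)=\frac12\sum_{i>k}\log(1+b_i)$. This equals the lower bound on $\cL_k^\opt$ in \eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Denote the coordinates by $x_0,\dots,x_k$ and the standard basis by $e_0,\dots,e_k$.

(i) For $t,\omega>0$, let
\[
f(x)\propto\exp\Big(-\tfrac12x_0^2-\omega\sum_{i=1}^k(|x_i|-t)_+\Big).
\]
The posterior is a product of even measures, and $x_0\sim\cN(0,\frac12)$ under it. For $V\coloneqq\Span(e_1,\dots,e_k)$ we thus have $\cL(V)=\frac12(\log2-\frac12)>0$. Let $a_t$ be the standard normal probability of $[-t,t]$. Each of the other $k$ normalised factors of $f$ is at most $1/a_t$. Hence $\cL_1^\opt\leq\cL(\Span e_0)\leq-k\log a_t$. Fix $t$ so large that $\cL(V)>-Kk\log a_t$.

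By evenness, $H(0)$ is diagonal. Its first diagonal entry is $\frac14$. The others equal $\frac12\omega^2\mu_\pos(|x_1|>t)$. They tend to infinity with $\omega$, because this probability is of order $1/\omega$. For large $\omega$, the space $V$ is therefore the leading $k$-eigenspace of $H(0)$.

For a hyperplane with unit normal $z$, the majorant of \cite[Section 2.2]{Li2025} is
\[
\tfrac12\big(\ip{\Sigma z}{z}-1+\log\ip{Fz}{z}\big).
\]
Here $\Sigma$ is the second moment matrix of $\mu_\pos$, and $F=2H(0)+2I-\Sigma$ is its Fisher information matrix. Both matrices are diagonal, and $0\leq\Sigma\leq I$. The majorant is thus a concave function of $(z_0^2,\dots,z_k^2)$ on the simplex. Its value at $e_0$ does not depend on $\omega$, while its values at $e_1,\dots,e_k$ tend to infinity. For large $\omega$, its only minimisers are $z=\pm e_0$.

(ii) Let $f(x)\coloneqq\prod_{i=0}^kh_\omega(x_i)$, where $h_\omega(t)\coloneqq(1+\frac12\cos\omega t)/(1+\frac12e^{-\omega^2/2})$. Put $D_\omega\coloneqq\int\Phi(h_\omega)\dd\cN(0,1)>0$. As $\omega\to\infty$, this converges to $\frac1{2\pi}\int_0^{2\pi}\Phi(1+\frac12\cos t)\dd t>0$. Coordinate subspaces show that $\cL_r^\opt\leq(k+1-r)D_\omega$.

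The density $f$ is invariant under permutations and sign changes of the coordinates, so $H(I)$ is a multiple of $I$. Its trace is $\cE(I)=(k+1)D_\omega$. Hence $M=D_\omega I$ solves \eqref{eq:selfconsistent}, and every hyperplane is a leading $k$-eigenspace of $M$.

Take $V\coloneqq z^\perp$ with $z\coloneqq(1,2,\dots,2^k)$. The density $f$ is a linear combination of the functions $e^{\mathrm{i}\omega\ip{a}{x}}$ with $a\in\{-1,0,1\}^{k+1}$. The coefficients are bounded in $\omega$, and the constant term tends to $1$. For $a\neq0$ we have $\ip{a}{z}\neq0$, and the conditional expectation of $e^{\mathrm{i}\omega\ip{a}{x}}$ given $\cF_V$ has modulus $\exp(-\omega^2\ip{a}{z}^2/(2\norm{z}^2))$. Thus $\E[f\mid\cF_V]\to1$ uniformly, and $\cL(V)=(k+1)D_\omega-o(1)$. It follows that $\liminf_{\omega\to\infty}\cL(V)/\cL_r^\opt\geq(k+1)/(k+1-r)$.
\end{proof}

\end{document}
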